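\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{defi*}{Definition}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BFB}{\mathbf B}
\newcommand{\BFP}{\mathbf P}
\newcommand{\D}{\partial}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\per}{per}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Polygons and commutator length]{Counting geodesics of given commutator length with labelled polygons}
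\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erlandsson and Souto found the asymptotic number of closed geodesics of commutator length $g$ and length at most $L$ in a closed hyperbolic surface. We give a short proof of their theorem, for every $g$ and with the exact constant. Apart from two classical counting results, it uses only cutting and pasting of polygons, $2\times 2$ matrices and plane hyperbolic geometry.
\end{abstract}
\maketitle

\section{Introduction}
Fix a closed, connected, oriented hyperbolic surface $\Sigma=\Gamma\backslash\BH^2$. Closed geodesics in $\Sigma$ will be oriented and not necessarily primitive, so that they are the same thing as non-trivial conjugacy classes in $\Gamma$.

By a theorem of Huber \cite{Huber}, the number of closed geodesics of length at most $L$ is asymptotic to $e^L/L$. The null-homologous ones were counted by Katsuda--Sunada \cite{KS} and Phillips--Sarnak \cite{PS}. A null-homologous geodesic $\gamma$ is a product of commutators, and the least possible number of factors is its {\em commutator length} $\cl(\gamma)$. Erlandsson and Souto \cite{ES} determined the growth of
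$$\BFB_g(L)=\{\gamma\text{ closed geodesic with }\ell(\gamma)\le L\text{ and }\cl(\gamma)=g\}.$$
The purpose of this note is to give a simpler proof of their result.

\begin{thm}[Erlandsson--Souto]\label{main}
For every closed, connected, oriented hyperbolic surface $\Sigma$ and every $g\ge 1$,
$$\#\BFB_g(L)\sim\frac{2}{12^g\cdot g!\cdot(3g-2)!\cdot\vol(T^1\Sigma)^{2g-1}}\cdot L^{6g-4}\cdot e^{L/2}$$
as $L\to\infty$, where $\vol(T^1\Sigma)=2\pi\vol(\Sigma)$.
\end{thm}

The proof in \cite{ES} has two halves. In the first, length-minimizing trivalent graphs in $\Sigma$ are counted through a study of the space of all geodesic graphs. In the second, pleated surfaces and their thick-thin decompositions are used to show that these graphs correspond almost bijectively to geodesics. We keep the idea that a typical geodesic in $\BFB_g(L)$ runs twice over a trivalent graph. We also quote the same two classical results as \cite{ES}, namely lattice point counting in sectors and the enumeration of trivalent maps with one face (Theorems \ref{sectors} and \ref{maps}). We need no spaces of graphs, no pleated surfaces and none of the lemmas of \cite{ES}.

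Here is a sketch of the argument. Write $\gamma$ as the product of the labels around a polygon whose sides are paired, with paired sides carrying mutually inverse elements of $\Gamma$. After rescaling, a large element of $\Gamma\subset\PSL_2\BR$ is close to a matrix of rank one, and the trace of a product of rank one matrices splits into one factor for each corner. We use this twice. First, if a factor vanishes then the polygon can be shortened, and so a shortest polygon has perimeter at most $\ell(\gamma)+O(1)$. Second, if no factor vanishes then we get a formula for $\ell(\gamma)$ in terms of the sizes and directions of the labels.

The labels are not unique, because one can act by $\Gamma$ at each vertex of the glued polygon. To remove this freedom we note that each vertex carries three fixed points of conjugates of $\gamma$, and we require this triple to lie in a fundamental domain for the action of $\Gamma$ on triples. Polygons normalized in this way can be counted directly, the constant coming from a $3\times3$ determinant. Finally, a typical normalized polygon is determined by $\gamma$ up to rotation, since a second one would force a long repetition in its labels.

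Polygons of this kind are known as Wicks forms. They go back to Wicks \cite{Wicks} and Culler \cite{Culler} for free groups, and Duncan--Fulthorp \cite{DF}, following work of Ol'shanskii \cite{Ol}, constructed them in hyperbolic groups. Park \cite{Park} used them to count commutators in free groups. Besides \cite{ES}, the work closest to ours is that of Chakraborty, Choi and Nag \cite{CCN}. They use Wicks forms to count conjugacy classes of given commutator length, asymptotically in free groups and up to multiplicative constants in hyperbolic groups. Two ideas used below appear in their paper: shortening a form by moves until it follows a geodesic (compare Proposition \ref{short}), and comparing the two pairings which two forms induce on one word (compare Claims \ref{claim1} and \ref{claim2}). What we add is the treatment by rank one limits, and the normalization by triples together with its exact uniqueness. The latter is what turns an order of growth into an asymptotic formula. The triples themselves are the ideal triangles which Thurston's spinning construction \cite{Thurston} would produce.

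\subsection*{Section-by-section summary}
Section \ref{sec polygons} produces short polygons and Section \ref{sec normal} normalizes them. Normal polygons are counted in Section \ref{sec counting}, and in Section \ref{sec unique} we find how many of them share a boundary. Theorem \ref{main} is deduced in Section \ref{sec main}, and Section \ref{sec comments} contains two comments.

\subsection*{Notation}
We fix $g\ge1$ and set
$$E=6g-3,\qquad V=4g-2,\qquad \nu=\vol(T^1\Sigma).$$
A set depending on $L$ is {\em negligible} if it has $o(L^{E-1}e^{L/2})$ elements. The number $L$ is always large. Implicit constants depend only on $\Gamma$, on $g$, and on choices made once and for all.

We regard elements of $\Gamma\subset\PSL_2\BR$ as matrices; signs will never matter. Let $o\in\BH^2$ be the point fixed by $\SO_2$. The {\em size} of $a\in\Gamma$ is $|a|=d(o,ao)$, and $\ell(a)$ is its translation length. With $\Vert\cdot\Vert$ the operator norm, we have
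$$\Vert a\Vert=e^{|a|/2}\qquad\text{and}\qquad|\tr a|=2\cosh(\ell(a)/2).$$
Comparing areas shows that $O(e^R)$ elements of $\Gamma$ have size at most $R$. Sorting tuples by the integer parts of the sizes of their entries, we get for fixed $q\ge 1$ and all $R\ge1$ that
\begin{equation}\label{tuples}
\#\{(b_1,\dots,b_q)\in\Gamma^q:\ |b_1|+\dots+|b_q|\le R\}=O(R^{q-1}e^R).
\end{equation}
In the same way, if $q\ge2$ and $S\ge 1$, only $O(SR^{q-2}e^R)$ of these tuples have an entry of size at most $S$.

\section{Polygons}\label{sec polygons}
In this section we represent each geodesic of commutator length at most $g$ by a polygon which is barely longer than the geodesic.

\subsection*{Labelled polygons}
A {\em polygon} $P$ consists of a fixed-point free involution $\sigma$ of $\BZ/n\BZ$, for some even $n\ge 2$, and of {\em labels} $a_i\in\Gamma$, $i\in\BZ/n\BZ$, satisfying $a_{\sigma(i)}=a_i^{-1}$. We picture an $n$-gon whose side $i$ runs from corner $i$ to corner $i+1$ and carries the label $a_i$. The elements
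$$\gamma_i=a_ia_{i+1}\cdots a_{i+n-1}$$
are all conjugate, and their conjugacy class is the {\em boundary} $\D P$. The {\em perimeter} is $\per(P)=\sum_i|a_i|$. Note that $\ell(\D P)\le|\gamma_i|\le\per(P)$.

Gluing each side $i$ to the side $\sigma(i)$, with directions reversed, gives a closed oriented surface. Its genus $h$ is the {\em genus} of $P$. Corner $i$ is glued to corner
$$\tau(i)=\sigma(i)+1.$$
We therefore call the cycles of $\tau$ {\em vertices}, and their lengths {\em degrees}. By Euler's formula there are $\frac n2+1-2h$ vertices. If all degrees are at least $3$ it follows that $n\le12h-6$, with equality exactly when all degrees equal $3$. We say that $P$, or $\sigma$, is {\em maximal} if it has genus $g$ and all degrees equal $3$. A maximal polygon has $2E$ sides and $V$ vertices.

A product of $h$ commutators is the boundary of a $4h$-gon of genus $h$. Conversely, if $P$ has genus $h$ then $\cl(\D P)\le h$. Indeed, the glued sides form a graph, and the labels define a homomorphism from its fundamental group to $\Gamma$. A regular neighborhood of the graph has genus $h$ and one boundary curve. This curve is a product of $h$ commutators and is sent to $\D P$.

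\subsection*{Short polygons}

\begin{prop}\label{short}
There is a constant $C$ such that every closed geodesic $\gamma$ with $\cl(\gamma)\le g$ is the boundary of a polygon $P$ of genus $\cl(\gamma)$, with all degrees at least $3$, and with $\per(P)\le\ell(\gamma)+C$.
\end{prop}

\begin{proof}
Since $\Gamma$ is discrete, perimeters take only finitely many values below any bound. Among the polygons of genus $\cl(\gamma)$ with boundary $\gamma$, consider those of least perimeter, and let $P$ be one of these with the fewest sides. It has more than two sides because $\gamma$ is non-trivial. At a vertex of degree $1$ there would be consecutive paired sides $xx^{-1}$, which we could delete. At a vertex of degree $2$ there would be sides $xy$ paired with sides $y^{-1}x^{-1}$, which we could merge into a single pair. Neither operation changes the genus or the boundary, and neither increases the perimeter. Hence all degrees are at least $3$, and $P$ has at most $2E$ sides.

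Suppose that $\per(P)-\ell(\gamma)\to\infty$ along some sequence of geodesics, whose index we suppress. Passing to a subsequence, we may assume that $\sigma$ is constant and that each label is either constant or has size tending to infinity. Up to conjugation we then have
$$\gamma=x_1c_1x_2c_2\cdots x_rc_r,$$
where $r\ge 2$, the $x_j$ are the unbounded labels, and each $c_j$ is a possibly empty product of constant labels. We may also assume that $x_j/\Vert x_j\Vert$ converges. The limit $X_j$ has norm $1$ and determinant $0$, so $X_j=v_jw_j^{\mathsf T}$ for unit vectors $v_j,w_j$. Now
$$\prod_{j\in\BZ/r\BZ}|w_j^{\mathsf T}c_jv_{j+1}|=|\tr(X_1c_1\cdots X_rc_r)|=\lim\frac{2\cosh(\ell(\gamma)/2)}{\Vert x_1\Vert\cdots\Vert x_r\Vert}=0,$$
because the denominator is a constant multiple of $e^{\per(P)/2}$. Thus one of the factors on the left vanishes. Writing $x,c,y,X,Y$ for the corresponding $x_j,c_j,x_{j+1},X_j,X_{j+1}$, we have
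$$XcY=0.$$

Let $d_t\in\SL_2\BR$ act as $e^{-t}$ on $\ker X$ and as $e^t$ on the orthogonal line. Then $Xd_t^{-1}=e^{-t}X$ and $d_tcY=e^{-t}cY$. Since $\Gamma$ is cocompact, it contains an element $u=kd_t$ with $\Vert k\Vert=\Vert k^{-1}\Vert$ bounded independently of $t$. Up to factors independent of $t$, we get that $\Vert u\Vert$ is at most $e^t$, and that $\Vert Xu^{-1}\Vert$ and $\Vert ucY\Vert$ are at most $e^{-t}$. Taking $t$ large, we fix $u\in\Gamma$ with
\begin{equation}\label{gain}
\Vert Xu^{-1}\Vert<1\qquad\text{and}\qquad\Vert Xu^{-1}\Vert\cdot\Vert u\Vert\cdot\Vert ucY\Vert<1.
\end{equation}
We will now shorten $P$ without changing its genus or its boundary.
\smallskip

\noindent{\bf Case 1: the sides labelled $x$ and $y$ are not paired.} Subdivide the side $x$ into two sides labelled $x'=xu^{-1}$ and $u$, and subdivide its partner accordingly. Cut off the consecutive sides $u,c,y$ along a diagonal, label the diagonal $y'=ucy$, and glue the piece back along $y$. In the cyclic word of labels this makes the replacements
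$$x\,c\,y\ \to\ x'\,y',\qquad x^{-1}\ \to\ u^{-1}\,x'^{-1},\qquad y^{-1}\ \to\ y'^{-1}\,u\,c.$$
The glued surface and the boundary are unchanged. The perimeter changes by
$$2\big(|xu^{-1}|+|u|+|ucy|-|x|-|y|\big)=4\log\frac{\Vert xu^{-1}\Vert\cdot\Vert u\Vert\cdot\Vert ucy\Vert}{\Vert x\Vert\cdot\Vert y\Vert},$$
which is eventually negative by \eqref{gain}.
\smallskip

\noindent{\bf Case 2: they are paired.} We claim that there is $z\in\Gamma$ commuting with $c$ and with $\Vert Xz\Vert<1$. If $c=1$, take $z=u^{-1}$. Otherwise $c$ is hyperbolic. Since $y=x^{-1}$, the matrix $Y$ is the adjugate of $X$, and its image is $\ker X$. So $XcY=0$ says that $\ker X$ is an eigenline of $c$. It follows that $Xc=\lambda X$, where $\lambda$ is the other eigenvalue of $c$. As $|\lambda|\neq1$, we can take $z=c$ or $z=c^{-1}$.

Replace the labels $x,x^{-1}$ by $xz,(xz)^{-1}$. This preserves $xcx^{-1}$ and hence the boundary. It eventually decreases the perimeter, because $\Vert xz\Vert/\Vert x\Vert\to\Vert Xz\Vert<1$.
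\smallskip

In both cases we have contradicted the choice of $P$.
\end{proof}

\section{Normal polygons}\label{sec normal}
In this section we compute the length of the boundary of a maximal polygon, and we single out the polygons to be counted.

\subsection*{Two triples at each vertex}
Identify $\D_\infty\BH^2$ with $\BS^1=\BR/2\pi\BZ$ by the visual angle at $o$. It is also the space of lines in $\BR^2$, and the lines corresponding to $\theta$ and $\theta'$ meet at angle $|\theta-\theta'|/2$. For $a\in\Gamma\setminus\{1\}$ let $\theta(a)\in\BS^1$ be the direction in which $ao$ is seen from $o$. Then
\begin{equation}\label{rank one}
a/\Vert a\Vert=X_a+O(e^{-|a|}),
\end{equation}
where $X_a$ has norm $1$, image $\theta(a)$ and kernel $\theta(a^{-1})$. This is clear for diagonal matrices, and it follows in general by multiplying on both sides by rotations.

Let $P$ be a maximal polygon and $v=\{i,\tau(i),\tau^2(i)\}$ a vertex. If the labels, respectively the boundary, are non-trivial, we set
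$$\theta_v=(\theta(a_j))_{j\in v}\qquad\text{and}\qquad\xi_v=(\text{attracting fixed point of }\gamma_j)_{j\in v}.$$
We order each $v$ in some way, so that these are points of $(\BS^1)^3$. Nothing will depend on the ordering. On $(\BS^1)^3$ we consider the function
$$J(\theta_1,\theta_2,\theta_3)=\left|\sin\frac{\theta_1-\theta_2}2\cdot\sin\frac{\theta_2-\theta_3}2\cdot\sin\frac{\theta_3-\theta_1}2\right|\le 1.$$

\begin{lem}\label{length}
Along any sequence of maximal polygons with $\min_i|a_i|\to\infty$, the difference $\per(P)-\ell(\D P)$ stays bounded if and only if $\liminf\prod_vJ(\theta_v)>0$. In that case
$$\ell(\D P)=\per(P)+2\sum_v\log J(\theta_v)+o(1)\qquad\text{and}\qquad\xi_v=\theta_v+o(1).$$
\end{lem}

\begin{proof}
By \eqref{rank one} we have $e^{-\per(P)/2}\gamma_i=Z_i+o(1)$, where $Z_i=X_{a_i}\cdots X_{a_{i+2E-1}}$. As in the previous proof, $|\tr Z_i|$ is a product of one factor for each corner $j$. This factor is the sine of the angle between the kernel of $X_{a_{j-1}}$ and the image of $X_{a_j}$. Since $a_{j-1}^{-1}=a_{\sigma(j-1)}=a_{\tau^{-1}(j)}$, these two lines are $\theta(a_{\tau^{-1}(j)})$ and $\theta(a_j)$. The three corners in a vertex $v$ thus contribute $J(\theta_v)$, and
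$$2\cosh(\ell(\D P)/2)\cdot e^{-\per(P)/2}=\prod_vJ(\theta_v)+o(1).$$
This gives the equivalence and the formula for $\ell(\D P)$. Under the two equivalent conditions, $Z_i$ eventually stays in a compact set of rank one matrices with non-zero trace. Near such a set the dominant eigenline depends continuously on the matrix. For $Z_i$ it is the image $\theta(a_i)$, and for $\gamma_i$ it is the attracting fixed point.
\end{proof}

\subsection*{The normalization}
Suppose that we are given elements $k_i\in\Gamma$ with $k_{\tau(i)}=k_i$, that is, one element $k_v$ for each vertex. Then the labels
\begin{equation}\label{gauge}
a_i'=k_ia_ik_{i+1}^{-1}
\end{equation}
define a polygon with the same $\sigma$ and with $\gamma_i'=k_i\gamma_ik_i^{-1}$. So the boundary is unchanged, and $\xi_v$ is replaced by $k_v\xi_v$.

Let $D\subset\BH^2$ be a Dirichlet domain for $\Gamma$, with part of its boundary removed so that it meets every orbit exactly once. Each point of $\Theta=\{J>0\}\subset(\BS^1)^3$ spans an ideal triangle, and we set
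$$F=\{\theta\in\Theta:\ \text{the center of the ideal triangle spanned by $\theta$ lies in }D\}.$$
The center map $\Theta\to\BH^2$ is a proper equivariant submersion. Hence $F$ meets every $\Gamma$-orbit in $\Theta$ exactly once, its boundary has measure zero, and $\inf_FJ>0$. Moreover, a compact subset of $\Theta$ meets only finitely many translates of $F$.

\begin{defi*}
Given a constant $K$, the set $\BFP(L)$ of {\em normal polygons} consists of the maximal polygons $P$ such that
\begin{enumerate}
\item $|a_i|\ge L^{3/4}$ for all $i$,
\item $\ell(\D P)\le L$ and $\per(P)\le\ell(\D P)+K$, and
\item $\xi_v\in F$ for every vertex $v$.
\end{enumerate}
We write $\D\BFP(L)$ for the set of their boundaries.
\end{defi*}

\begin{prop}\label{onto}
If $K$ is large enough, then the symmetric difference of $\BFB_g(L)$ and $\D\BFP(L)$ is negligible.
\end{prop}

\begin{proof}
Both sets consist of closed geodesics $\gamma$ with $\cl(\gamma)\le g$ and $\ell(\gamma)\le L$. We show that, with negligibly many exceptions, every such $\gamma$ belongs to both.

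Let $P$ be the polygon given by Proposition \ref{short}. It is determined by $\sigma$ and by one label from each pair, and these labels have total size at most $(L+C)/2$. If $P$ is not maximal then it has at most $E-1$ pairs of sides, which by \eqref{tuples} leaves $O(L^{E-2}e^{L/2})$ possibilities. If $P$ is maximal and has a label of size at most $2L^{3/4}$, there are $O(L^{3/4}L^{E-2}e^{L/2})$ possibilities. We discard both cases.

Now $P$ is maximal, so $\cl(\gamma)=g$ and $\gamma\in\BFB_g(L)$. By Lemma \ref{length}, the triples $\xi_v$ lie in a compact subset of $\Theta$ which is independent of $\gamma$ and $L$. There are thus elements $k_v\in\Gamma$ of size $O(1)$ with $k_v\xi_v\in F$. Applying \eqref{gauge} changes the size of each label by $O(1)$, with a bound not involving $K$. For large $K$ the new polygon therefore lies in $\BFP(L)$.
\end{proof}

From now on we fix $K$ as in Proposition \ref{onto} and with $K>-2V\log\inf_FJ$.

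\section{Counting normal polygons}\label{sec counting}
We start with the two results that we quote. The first is the lattice point theorem in sectors, a standard consequence of the mixing of the geodesic flow. See \cite[Th\'eor\`eme 4.1.1]{Roblin} or \cite{GO}, and \cite{Good} for a spectral approach.

\begin{thm}\label{sectors}
For arcs $I,I'\subset\BS^1$ of lengths $|I|,|I'|>0$ we have, as $R\to\infty$,
$$\#\{a\in\Gamma:\ 0<|a|\le R,\ \theta(a)\in I,\ \theta(a^{-1})\in I'\}\sim\frac{|I|}{2\pi}\cdot\frac{|I'|}{2\pi}\cdot\frac{\pi e^R}{\vol(\Sigma)}=\frac{|I|\,|I'|}{2\nu}\,e^R.$$
\end{thm}

The second is the enumeration of rooted trivalent maps of genus $g$ with one face, due to Walsh and Lehman \cite{WL}. Divided by $2E$, it is the mass formula of Bacher and Vdovina \cite{BV}.

\begin{thm}\label{maps}
The number of maximal involutions $\sigma$ of $\BZ/2E\BZ$ is
$$N_g=\frac{2\cdot(6g-3)!}{12^g\cdot g!\cdot(3g-2)!}.$$
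\end{thm}

We also need one integral.

\begin{lem}\label{integral}
We have $\displaystyle\int_F\frac{d\theta_1\,d\theta_2\,d\theta_3}{J(\theta_1,\theta_2,\theta_3)}=8\nu$.
\end{lem}

\begin{proof}
The group $G=\PSL_2\BR$ acts simply transitively on each of the two components of $\Theta$. Parametrize a component by $h\mapsto h\theta^0$, where $\theta^0$ has center $o$, and give $G\simeq T^1\BH^2$ the Liouville measure. The preimage of $F$ is $\{h:ho\in D\}$, which has volume $\nu$.

Consider the unit speed rotation about $o$ and the unit speed translations along the two coordinate axes through $o$. Their generators form a basis of volume $1$ of the Lie algebra. Since $G$ is unimodular, the corresponding right-invariant frame has volume $1$ everywhere. Up to sign, the three generators act on $\BS^1$ as $\D_\theta$, $\cos\theta\,\D_\theta$ and $\sin\theta\,\D_\theta$. So, at the point sent to $\theta$, our parametrization has Jacobian
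$$\left|\det\big(1,\ \cos\theta_j,\ \sin\theta_j\big)_{j=1,2,3}\right|=4J(\theta).$$
Each component thus contributes $4\nu$.
\end{proof}

\begin{prop}\label{count}
As $L\to\infty$ we have
$$\#\BFP(L)\sim N_g\cdot(8\nu)^V\cdot A(L),\qquad\text{where}\quad A(L)=\frac{(L/2)^{E-1}\,e^{L/2}}{(2\nu)^E\,(E-1)!}.$$
\end{prop}

\begin{proof}
Fix a maximal $\sigma$ and choose one side in each pair. A polygon with this $\sigma$ is then an arbitrary $E$-tuple of elements of $\Gamma$. Let $t_1,\dots,t_E$ be their sizes and set $t=\sum_et_e=\per(P)/2$. Call the polygon {\em long} if $t_e\ge L^{3/4}$ for all $e$. The directions of the $E$ elements and of their inverses form a point $\theta=(\theta_v)_v$ of $(\BS^1)^{2E}=((\BS^1)^3)^V$.

Let $Q\subset(\BS^1)^{2E}$ be a product of arcs and let $\lambda\ge0$. We first show that
\begin{equation}\label{box}
\#\{P\text{ long}:\ \theta\in Q,\ e^{t-L/2}\le\lambda\}=\big(\lambda\vol(Q)+o(1)\big)\cdot A(L).
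\end{equation}
We may assume that $\lambda>0$. Tile $\BR^E$ by cubes of side $\epsilon$ and apply Theorem \ref{sectors} to each of the $E$ elements. The number of polygons with $\theta\in Q$ and with $(t_e)$ in a given cube is then asymptotic to the integral of $(2\nu)^{-E}\vol(Q)\,e^t$ over that cube, uniformly as $\min_et_e\to\infty$. Moreover, if $s\to\infty$ and $M=o(s)$, then
$$\int_{\{t_e\ge M,\ t\le s\}}e^t\,dt_1\cdots dt_E=\int_{EM}^s\frac{(t-EM)^{E-1}}{(E-1)!}\,e^t\,dt\sim\frac{s^{E-1}e^s}{(E-1)!}.$$
Summing over cubes bounds the left side of \eqref{box} from below and above in terms of these integrals, with $M=L^{3/4}\pm\epsilon$ and $s=L/2+\log\lambda\mp E\epsilon$. Letting $\epsilon\to0$ we get \eqref{box}.

Now let $f(\theta)=\prod_vJ(\theta_v)^{-1}$ on $F^V$ and $f=0$ elsewhere. This function is bounded and almost everywhere continuous. Fix $\epsilon\in(0,1)$ and a grid on $(\BS^1)^{2E}$. For each cell $Q$ let $Q^+$ be the union of $Q$ and all cells touching it. For large $L$ and every long $P$ with $\theta\in Q$ we have
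$$e^{t-L/2}\le(1-\epsilon)\inf_{Q^+}f\quad\Longrightarrow\quad P\in\BFP(L)\quad\Longrightarrow\quad e^{t-L/2}\le(1+\epsilon)\sup_{Q^+}f.$$
Indeed, the condition on the left forces $Q^+\subset F^V$. So Lemma \ref{length} applies under the hypothesis of either implication. It shows that $(\xi_v)_v\in Q^+$ and that $\ell(\D P)=2t+2\sum_v\log J(\xi_v)+o(1)$. Both implications follow, the first one using the choice of $K$.

Apply \eqref{box} in each cell and add up. Letting first $L\to\infty$, and then $\epsilon$ and the mesh of the grid tend to $0$, we find that the number of normal polygons with our $\sigma$ is asymptotic to $A(L)\int f$. By Lemma \ref{integral} we have $\int f=(8\nu)^V$, and there are $N_g$ choices of $\sigma$.
\end{proof}

\section{Polygons with the same boundary}\label{sec unique}
Shifting the numbering of the sides of a normal polygon gives a normal polygon with the same boundary, which we call a {\em rotation} of it. In this section we show that there are typically no others.

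\begin{prop}\label{unique}
For all $P\in\BFP(L)$ outside a negligible set, exactly $2E$ elements of $\BFP(L)$ have boundary $\D P$.
\end{prop}

\subsection*{The pairing along the geodesic}
Let $P\in\BFP(L)$, let $\gamma\in\Gamma$ represent $\D P$, and write $\ell=\ell(\gamma)$. Parametrize the axis of $\gamma$ by arc length, as $\alpha:\BR\to\BH^2$ with $\gamma\alpha(t)=\alpha(t+\ell)$. Choose $p_0\in\Gamma$ with $p_0\gamma_0p_0^{-1}=\gamma$, and define $p_i$ for all $i\in\BZ$ by $p_{i+1}=p_ia_i$. Then $p_{i+2E}=p_i\gamma_i=\gamma p_i$.

\begin{lem}\label{axis}
There are real numbers $s_i$, $i\in\BZ$, with $d(p_io,\alpha(s_i))=O(1)$ and
$$s_{i+1}-s_i=|a_i|-\frac{\per(P)-\ell}{2E}.$$
\end{lem}

\begin{proof}
A point $x$ at distance $\rho$ from the axis satisfies $\sinh(d(x,\gamma x)/2)=\cosh\rho\cdot\sinh(\ell/2)$. Since $d(p_io,\gamma p_io)=|\gamma_i|\le\ell+K$, the point $p_io$ is within $O(1)$ of its projection $\alpha(r_i)$ to the axis. The projection is $1$-Lipschitz, so the numbers $|a_i|-(r_{i+1}-r_i)$ are non-negative. Over a period they add up to $\per(P)-\ell\le K$, so each is at most $K$. Define the $s_i$ by $s_0=r_0$ and the displayed formula. Then $s_i-r_i$ is $2E$-periodic and is $O(1)$.
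\end{proof}

The points $s_i$, which we call the {\em corners} of $P$, cut the circle $\BR/\ell\BZ$ into $2E$ arcs $S_i=[s_i,s_{i+1}]$, each of length at least $L^{3/4}-K$. The arcs $S_i$ and $S_{\sigma(i)}$ have the same length, so they are exchanged by the reflection
$$t\mapsto m_i-t,\qquad\text{where}\quad m_i=s_i+s_{\tau(i)}=s_{i+1}+s_{\sigma(i)}\in\BR/\ell\BZ.$$
For an arc $I\subset S_i$ we write $\iota(I)=m_i-I$.

Next we attach group elements to arcs, in a way that does not involve $P$. For $t\in\BR$ choose $w(t)\in\Gamma$ with $d(w(t)o,\alpha(t))\le\diam(\Sigma)$ and $w(t+\ell)=\gamma w(t)$. For an arc $I=[s,t]$ of $\BR/\ell\BZ$ set $w(I)=w(s)^{-1}w(t)$. This is multiplicative under concatenation of arcs, and $w(I)$ has size $t-s+O(1)$. Write $b\approx b'$ if $b'=kbk'$ with $k,k'\in\Gamma$ of size $O(1)$. Then
\begin{equation}\label{pieces}
a_i\approx w(S_i)\qquad\text{and}\qquad w(\iota(I))\approx w(I)^{-1}\quad\text{for every arc }I\subset S_i.
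\end{equation}
The first relation is immediate from Lemma \ref{axis}. For the second, let $j\in\BZ$ represent $\sigma(i)$. The element $p_{j+1}p_i^{-1}\in\Gamma$ sends $p_io$ to $p_{j+1}o$ and $p_{i+1}o$ to $p_jo$. By Lemma \ref{axis} and convexity of the distance, it sends $\alpha(t)$ to within $O(1)$ of $\alpha(s_i+s_{j+1}-t)$ for all $t\in[s_i,s_{i+1}]$. Apply this to the two endpoints of $I$.

\subsection*{Comparing two pairings}

\begin{proof}[Proof of Proposition \ref{unique}]
Suppose that $P,P'\in\BFP(L)$ have the same boundary. Carry out the construction above for both, with the same $\gamma$, $\alpha$ and $w$, and mark the data of $P'$ with primes. Set $T=\sqrt L$, so that distinct corners of the same polygon are more than $10T$ apart. The negligible sets below do not depend on $P'$.

\begin{claim}\label{claim1}
If $P$ is outside a negligible set, then $m_i$ and $m_j'$ are within $T$ of each other whenever $S_i\cap S_j'$ contains an arc of length $T$.
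\end{claim}

Suppose that the conclusion fails for an arc $I\subset S_i\cap S'_j$ of length $T$. Then $I'=\iota'(I)$ is disjoint from $\iota(I)$. Replacing $I$ by one of its halves, we may assume that $I'$ is contained in a single arc $S_q$. Since $\sigma$ and $\sigma'$ have no fixed points, the four arcs $I,\iota(I),I',\iota(I')$ have disjoint interiors.

Cut the circle at the corners of $P$ and at the endpoints of these four arcs. The pieces are matched by $\iota$ in at most $E+4$ pairs. Choose one piece from each pair other than $\{I',\iota(I')\}$, and record its image under $w$. We obtain at most $E+3$ elements of $\Gamma$, of total size at most $L/2-T/2+O(1)$. Now \eqref{pieces}, applied to $P'$, gives $w(I')\approx w(I)^{-1}$. By \eqref{pieces} applied to $P$, every label of $P$ is therefore a product of boundedly many factors, each of which is a recorded element, the inverse of one, or an element of size $O(1)$. So the recorded elements determine $P$ up to $O(1)$ choices. By \eqref{tuples} there are $O(L^{E+2}e^{L/2-T/2})$ such $P$, and this proves Claim \ref{claim1}. We assume from now on that its conclusion holds.

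\begin{claim}\label{claim2}
After shifting the indices of $P'$, we have $\sigma'=\sigma$ and $|s_i-s_i'|<T$ for all $i\in\BZ$.
\end{claim}

We have $m_i-m_{i-1}=s_{\tau(i)}-s_{\tau^{-1}(i)}$, and $\tau(i)\neq\tau^{-1}(i)$ because vertices have degree $3$. Hence $m_i$ and $m_{i-1}$ are more than $10T$ apart. If $[s_i-T,s_i+T]$ were contained in some $S_j'$, both would be within $T$ of $m_j'$. So every corner of $P$ is at distance less than $T$ from a corner of $P'$. The conclusion of Claim \ref{claim1} is symmetric, so the same holds with $P$ and $P'$ exchanged. This matches the two sets of corners in an order preserving way, and after a shift we have $|s_i-s_i'|<T$ for all $i$.

Now $S_i\cap S_i'$ contains an arc of length $T$, so $m_i$ is within $T$ of $m_i'$. Thus $s_{\tau(i)}=m_i-s_i$ is within $2T$ of $s'_{\tau'(i)}=m_i'-s_i'$, and hence within $3T$ of $s_{\tau'(i)}$. It follows that $\tau=\tau'$, which proves Claim \ref{claim2}.

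\begin{claim}\label{claim3}
If $P$ is outside a further negligible set, then after this shift $P'=P$.
\end{claim}

The elements $k_i=(p_i')^{-1}p_i$ depend only on $i$ modulo $2E$. They have size at most $T+O(1)\le2T$ and satisfy $a_i'=k_ia_ik_{i+1}^{-1}$. If $k_{\tau(i)}=k_i$ for all $i$, we are in the situation of \eqref{gauge}. Then $\xi_v$ and $\xi'_v=k_v\xi_v$ both lie in $F$, so $k_v=1$ for all $v$, and $P'=P$.

Otherwise pick $i$ such that $b=k_{\tau(i)}^{-1}k_i\ne1$, and set $b'=k_{\sigma(i)}^{-1}k_{i+1}$. The relation $a_i'=(a'_{\sigma(i)})^{-1}$ reads $k_ia_ik_{i+1}^{-1}=k_{\tau(i)}a_ik_{\sigma(i)}^{-1}$, that is
$$a_i^{-1}\,b\,a_i=b'.$$
Since $b$ and $b'$ have size at most $4T$, there are $O(e^{8T})$ choices for them. They determine $a_i$ up to the centralizer of $b$. This is a cyclic group whose generator translates by at least the systole of $\Sigma$, and $|a_i|\le L$, so $O(L)$ choices remain for $a_i$. The other $E-1$ pairs of labels are given by elements of total size at most $(L+K)/2-L^{3/4}$. By \eqref{tuples} there are $O(L^{E-1}e^{L/2+8T-L^{3/4}})$ such $P$, and this proves Claim \ref{claim3}.
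\medskip

It remains to check that the $2E$ rotations of $P$ are typically distinct. If two of them agree, then $a_r=a_0$ for some $r\neq0$ in $\BZ/2E\BZ$. We have $r\neq\sigma(0)$ because $a_0\ne1$ and $\Gamma$ is torsion free. So $a_0$ is determined by the other $E-1$ pairs of labels, and there are only $O(L^{E-2}e^{L/2-L^{3/4}})$ such $P$.
\end{proof}

\section{Proof of the main theorem}\label{sec main}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{unique}, those fibers of the map $\BFP(L)\to\D\BFP(L)$ which do not have exactly $2E$ elements have negligible union. Together with Proposition \ref{onto}, this gives
$$\#\BFB_g(L)=\frac{\#\BFP(L)}{2E}+o(L^{E-1}e^{L/2}).$$
From Proposition \ref{count} we then get
$$\#\BFB_g(L)\sim\frac{N_g}{2\cdot E!}\cdot\frac{(8\nu)^V}{2^{E-1}(2\nu)^E}\cdot L^{E-1}e^{L/2}.$$
By Theorem \ref{maps}, the first factor equals $1/(12^g\cdot g!\cdot(3g-2)!)$. Since $3V=2E$ and $E-V=2g-1$, the second equals $2/\nu^{2g-1}$. Finally, $E-1=6g-4$.
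\end{proof}

\section{Comments}\label{sec comments}

\subsection*{Does it matter that geodesics may be non-primitive?}
No. There are $O(e^{L/k})$ closed geodesics of length at most $L$ which are $k$-th powers, and only exponents $k=O(L)$ occur. The sum over $k\ge2$ is $O(e^{L/2})$, so Theorem \ref{main} also holds for primitive geodesics.

\subsection*{What about the other results of \cite{ES}?}
On their way to Theorem \ref{main}, Erlandsson and Souto count critical realizations of trivalent graphs and bound the number of geodesics with two non-homotopic fillings. They also count the geodesics in $\BFB_g(L)$ which bound an immersed surface of genus $g$. These results are neither used nor reproved here. In particular we never compare arbitrary fillings of a geodesic, but only two normal polygons, and this is why Section \ref{sec unique} can be elementary.

\end{document}
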